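\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Om{\Omega}
\def\bd{\bar\delta}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}}

\begin{document}
\title[Critical points of the torsion function]{The sharp curvature threshold for the number of critical points of the torsion function in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the solution of $-\Delta u=1$ in $\Om$, $u=0$ on $\partial\Om$, where $\Om\subset\R^2$ has inradius $1$ and diameter at most $D$. We show that the least negative curvature of $\partial\Om$ which allows $u$ to have $k\ge2$ maximum points has size
\[(1+o(1))\min\Big\{\frac8\pi(k-1)e^{-\pi D/4},\ \frac2{D^2}\Big\}\]
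as $D\to\infty$, uniformly in $k$. For starshaped domains whose curvature vanishes at exactly two points the threshold is asymptotically twice as large.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^2$ be a smooth bounded domain and let $u$ be its torsion function, that is, the solution of
\begin{equation}\label{torsion}
\begin{cases}-\Delta u=1&\text{in }\Om\\ u=0&\text{on }\partial\Om.\end{cases}
\end{equation}
We study how the curvature $\kappa$ of $\partial\Om$ controls the number of critical points of $u$. We first recall the results closest to ours. The convex case is classical.

\begin{theorem*}[\bf Makar-Limanov \cite{ml}]
If $\Om$ is convex, then $\sqrt u$ is concave and $u$ has exactly one critical point.
\end{theorem*}

Uniqueness was extended to semi-stable solutions of $-\Delta u=f(u)$ by Cabr\'e and Chanillo \cite{cc} when $\kappa>0$, and in \cite{dgm} to convex domains where $\kappa$ may vanish. It persists under small smooth perturbations of a fixed bounded convex domain \cite{bdg}. In long domains it does not.

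\begin{theorem*}[\bf Gladiali, Grossi \cite{gg}]
For each $k\ge2$ there is a family of smooth bounded starshaped domains, converging locally to a strip, such that $\kappa$ vanishes at exactly two points, $\min\kappa\to0$, and a superlevel set of $u$ has at least $k$ components.
\end{theorem*}

In those examples $|\min\kappa|$ decays no faster than a power of the diameter. De Regibus and Grossi \cite{dg} treated more general nonlinearities and higher dimensions, with domains whose length is logarithmic in the size of the perturbation. Enciso, Gladiali and Grossi \cite{egg} obtained examples on manifolds with a prescribed number of critical points.

Much less is known about upper bounds. There is one for certain algebraic domains \cite{lr}. Edwards, Lundberg and Ramachandran \cite{elr} recently disproved a bound conjectured by Magnanini, and they list as open the problem of finding geometric quantities which govern the number of maxima. Two questions are therefore natural.

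\smallskip\noindent{\bf Question 1}: {\em How much negative curvature does a domain of given size need in order that $u$ have $k$ maximum points?}

\smallskip\noindent{\bf Question 2}: {\em Is the number of critical points bounded in terms of the size of $\Om$ and of $\min\kappa$?}

\smallskip
Let $\mathcal O(D)$ be the class of smooth domains with inradius $1$ and diameter at most $D$, and put $\delta(\Om)=\max_{\partial\Om}\kappa_-$. Let $\delta_k(D)$ be the infimum of $\delta(\Om)$ over all $\Om\in\mathcal O(D)$ in which $u$ has at least $k$ local maximum points. Let $\delta_k^*(D)$ be the same infimum over the starshaped domains whose curvature vanishes at exactly two points, which is the class considered in \cite{gg}. Finally set
\[m_k(D)=\min\Big\{\frac8\pi(k-1)e^{-\pi D/4},\ \frac2{D^2}\Big\}.\]

\begin{theorem}\label{main}
As $D\to\infty$, uniformly with respect to $k\ge2$,
\[\delta_k(D)=(1+o(1))\,m_k(D),\qquad \delta_k^*(D)=(2+o(1))\,m_k(D).\]
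\end{theorem}

This answers Question 1 and follows at once from the next two theorems. The first is the optimal form of the theorem of Gladiali and Grossi.

\begin{theorem}\label{exist}
Let $0<\e<1$. There is $D_0$ such that for all $D\ge D_0$ and all $k\ge2$ there are two domains $\Om,\Om^*\in\mathcal O(D)$ with the following properties.
\begin{itemize}
\item Both are starshaped.\hfill$(P0)$
\item In both, a superlevel set of $u$ has at least $k$ components.\hfill$(P1)$
\item If $m_k(D)\le(2-\e)/D^2$, then in both $u$ has exactly $2k-1$ critical points, namely $k$ nondegenerate maxima and $k-1$ nondegenerate saddles, and both converge locally to $\{|y|<1\}$ as $D\to\infty$.\hfill$(P2)$
\item $\delta(\Om)\le(1+\e)m_k(D)$ and $\delta(\Om^*)\le2(1+\e)m_k(D)$. The curvature of $\partial\Om^*$ changes sign and vanishes at exactly two points.\hfill$(P3)$
\end{itemize}
\end{theorem}

The second answers Question 2. We write $\bd=\delta(\Om)/2$ if $\{\kappa<0\}$ is a single arc, and $\bd=\delta(\Om)$ otherwise.

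\begin{theorem}\label{bound}
Let $0<\e<1$. There is $D_0$ such that, if $D\ge D_0$, $\Om\in\mathcal O(D)$ and $\bd D^2\le2-\e$, then $u$ has at most
\[1+\Big(\frac\pi4+\e\Big)\bd\,e^{\pi D/4}\ \text{ critical points and }\ 1+\Big(\frac\pi8+\e\Big)\bd\,e^{\pi D/4}\ \text{ local maxima}.\]
\end{theorem}

So there are three regimes. The maximum is unique until $\delta(\Om)$ reaches about $\frac8\pi e^{-\pi D/4}$. Then the largest possible number of maxima grows linearly with $\delta(\Om)$. Beyond about $2/D^2$ there is no bound at all. For convex domains, an exponential scale in $D$ already appears in Steinerberger's estimate \cite{st} for the Hessian at the maximum; see also \cite{beck}.

Let us explain where the constants come from. In a long domain close to $\{|y|<1\}$, the function $u_{xx}$ is the real part of a holomorphic function $\Psi$, and to first order $\kappa\ge-\delta$ means $\RE\Psi\le\delta$. With $k$ maxima, $\Psi$ has $2k-2$ real zeros. The two ends of the domain force $\Psi$ to grow at least like $-\frac8\pi e^{-\pi D/4}\cosh\frac{\pi z}2$, the value for a rectangle. As in Julia's lemma, these facts are compatible only if $\delta\ge\frac8\pi(k-1)e^{-\pi D/4}$, and the extremal case is given by a Blaschke product.

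The proofs make this linear picture rigorous, also when $k$ is exponentially large. From \cite{gg} we take the idea of adding a harmonic function to $\frac12(1-y^2)$ and defining the domain as a positivity set. The upper bound uses the auxiliary function of \cite{ml}.

As in \cite{gg}, the examples carry over to
\begin{equation}\label{nonlin}
-\Delta u=\lambda f(u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
where $f\in C^1$ and $f(0)>0$.

\begin{theorem}\label{gen}
Fix one of the domains of Theorem \ref{exist} and a uniformly bounded family of solutions $u_\lambda$ of \eqref{nonlin}. For small $\lambda>0$, $u_\lambda$ is stable and satisfies $(P1)$ and the count in $(P2)$.
\end{theorem}

\section{Nearly convex domains}
We work along sequences with $D\to\infty$, and $o(1)$ refers to this limit. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $D$ and $k$. In this section $\Om\in\mathcal O(D)$ and $\delta=\delta(\Om)\le4/D^2$. The outer normal is $\nu$, the center of a largest inscribed disc is $z_c$, and $\omega_z$ is harmonic measure.

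For $z\in\partial\Om$ put $\delta_z=\delta$ if $\kappa<0$ at some point whose normal is within $20\pi\delta D$ of $\nu(z)$, and $\delta_z=0$ otherwise.

\begin{lemma}\label{geo}
$\Om$ is simply connected, $\int_{\partial\Om}\kappa_-\le4\pi\delta D$, and
\begin{equation}\label{parab}
(z'-z)\cdot\nu(z)\le(1+o(1))\frac{\delta_z}2|z'-z|^2\qquad\text{for }z\in\partial\Om,\ z'\in\overline\Om.
\end{equation}
If $z_\pm\in\partial\Om$ have normals $\nu_\pm$ with $\beta=|\nu_++\nu_-|<1$, and $\lambda=\min\{D,1+\max|z_\pm-z_c|\}$, then
\begin{equation}\label{width}
(z_+-z_-)\cdot\nu_+\ge2-\beta\lambda-(1+o(1))\bd\lambda^2.
\end{equation}
If $\bd D^2\le2-\e$, there is $z_0\in\Om$ with $(z-z_0)\cdot\nu(z)\ge\e/4$ on $\partial\Om$. In particular $\Om$ is starshaped.
\end{lemma}
\begin{proof}
The boundary of a hole would have a point with $\kappa\le-1/D$, so there are no holes. From
\[|\partial\Om|=\int\kappa\,(z-z_c)\cdot\nu\le D(2\pi+2\delta|\partial\Om|)\]
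we get $|\partial\Om|\le4\pi D$. Hence the angle of $\nu$ is monotone along $\partial\Om$ up to an error $4\pi\delta D=o(1)$.

Take $z=0$, $\nu(z)=(0,-1)$, and suppose that $y+\delta'x^2/2$ has a negative minimum on $\overline\Om$, where $\delta'=(1+o(1))\delta_z$. The minimum is attained at a boundary point whose normal is within $2\delta D$ of $\nu(z)$. On one of the two arcs joining it to $z$, the normal therefore stays within $20\pi\delta D$ of $\nu(z)$. This arc is a graph with $y(0)=y'(0)=0$ and $y''\ge-\delta'$, a contradiction. This proves \eqref{parab}.

Choosing $z'=z_c+\nu(z)$ gives
\[(z-z_c)\cdot\nu(z)\ge1-(1+o(1))\frac{\delta_z}2|z'-z|^2.\]
If $\{\kappa<0\}$ is an arc, there is a unit vector $e$ such that $\nu(z)=e+o(1)$ whenever $\delta_z\ne0$. So in all cases $\delta_{z_+}+\delta_{z_-}\le2\bd$, and adding the inequalities for $z_\pm$ gives \eqref{width}. The last claim follows with $z_0=z_c-(1-\e/2)e$ in the case of an arc, and with $z_0=z_c$ otherwise.
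\end{proof}

We use the function of Makar-Limanov and the classical gradient function (see \cite{sp}),
\[P=-u_{xx}u_y^2+2u_{xy}u_xu_y-u_{yy}u_x^2+2u\det D^2u,\qquad Q=|\nabla u|^2+2u.\]

\begin{lemma}\label{pf}
We have $Q\le1+O(\delta)$. The function $P$ is superharmonic, it is harmonic only if $D^2u$ is constant, and $P(z)\ge-(1+o(1))\,\delta\,\omega_z(\{\kappa<0\})$. For every unit vector $e$,
\begin{equation}\label{conc}
u_{ee}\le\frac{u_e^2}{2u}-\frac PQ.
\end{equation}
If $\bd D^2\le2-\e$, then $u\ge\e^2/64$ at every critical point.
\end{lemma}
\begin{proof}
Let $M=\max|\nabla u|$, $c>2\delta M$ and $F=|\nabla u|^2+(2+c)u$. On $\partial\Om$ we have $F_\nu=-|\nabla u|(c+2\kappa|\nabla u|)<0$. At an interior critical point of $F$ with $\nabla u\ne0$, the eigenvalues of $D^2u$ are $-1-c/2$ and $c/2$, so $\Delta F=c+c^2>0$. Hence $F\le(2+c)\max u$. Integrating this bound from a maximum point of $u$ to the nearest boundary point gives $\max u\le(2+c)/4$. Thus $F\le(1+c/2)^2$, so $M\le1/(1-\delta)$ and $Q\le1+O(\delta)$.

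The function $g=4u_{zz}$ is holomorphic and $P=2|u_z|^2+2\RE(gu_{\bar z}^2)+\frac u2(1-|g|^2)$. Therefore $P_{\bar z}=\overline{g'}(u_z^2-ug/2)$ and $\Delta P=-2u|g'|^2$. On $\partial\Om$ we have $P=\kappa|\nabla u|^3$, which gives the lower bound. The matrix $\nabla u\otimes\nabla u-2uD^2u$ has trace $Q$ and determinant $2uP$. So its least eigenvalue is at least $2uP/Q$, and this is \eqref{conc}.

Let $G=|\nabla u|^2+u$. Then $\Delta G=|g|^2$ and $|\nabla G|=|g||\nabla u|$, so $\sqrt G$ is subharmonic. The harmonic function $2u-(z-z_0)\cdot\nabla u$ is at least $\frac\e4\sqrt G$ on $\partial\Om$, hence in $\Om$. At a critical point this reads $2u\ge\frac\e4\sqrt u$.
\end{proof}

\begin{lemma}\label{limit}
Let $p\in\Om$ with $\operatorname{dist}(p,\partial\Om)\ge c>0$, and extend $u$ by zero. Up to a subsequence, $u(p+\cdot)$ converges locally uniformly to the bounded torsion function $u_K$ of a convex domain $K$. If $\operatorname{diam}\Om\to\infty$ and $\nabla u(p)=0$, then $K$ is a strip.
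\end{lemma}
\begin{proof}
The limit $u_K$ exists by the gradient bound. Put $K=\{u_K>0\}$. By \eqref{parab}, a segment of bounded length from the center of a disc of radius $c'$ in $\Om$ to a point of $\overline\Om$ has its point of parameter $t<1$ in $\Om$, at distance at least $(1-t)c'-o(1)$ from $\partial\Om$. Since $u\ge\frac14\operatorname{dist}(\cdot,\partial\Om)^2$, it follows that $K$ is convex, and unbounded if $\operatorname{diam}\Om\to\infty$.

In that case $K$ lies in a strip and $K+se\subset K$ for some unit vector $e$ and all $s>0$. By comparison, the harmonic function $\partial_eu_K$ is nonnegative. If it vanishes at the origin it vanishes identically, and $K$ is a strip.
\end{proof}

\section{The holomorphic function $\Phi(\zeta)$}
Fix a small $\sigma>0$. Constants may depend on $\sigma$, except for the absolute constant $C_0$. Let $m=k-1$, let $L\to\infty$, and put
\[a=(1+\sigma)\frac8\pi me^{-\pi L/2},\qquad\eta=a^{0.6},\qquad\ell=\log\frac1a.\]
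We assume $a\le L^{-2}$, so that $\eta L\to0$. For $\zeta=s+it$ with $|t|\le1$, let
\[Y=\frac{2m}{\cosh(\pi\zeta/2)},\qquad\varphi=\frac{\tanh^{2m}(\pi\zeta/4)}{1+\sigma Y},\qquad\chi=\frac{\sigma^2}{\sigma^2+Y}.\]
For $|s|<L$ let $E_\pm=e^{\pi(\pm\zeta-L)/2}$ and $A_\pm=\frac4\pi\arctan E_\pm$, and set
\[N=\frac4\pi(E_++E_-)-A_+-A_-=\frac{2a}{(1+\sigma)Y}-A_+-A_-.\]
We define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and
\begin{equation}\label{Phi}
\boxed{\Phi''=\varphi\Big(N-\frac{2a}{1-\varphi}-2a\chi\Big)}
\end{equation}
Equivalently,
\begin{equation}\label{split}
\Phi''=R-A_+-A_-+(\varphi-1)N,\qquad R=\frac{2a}{(1+\sigma)Y}-\frac{2a\varphi}{1-\varphi}-2a\varphi\chi.
\end{equation}
We compare $\Phi$ with the torsion function of the half-strip $\{s<L,\ |t|<1\}$, which is
\begin{equation}\label{half}
u_*=\frac{1-t^2}2+\RE\Phi_*,\qquad\Phi_*=-\frac{16}{\pi^3}\sum_{j\ge0}\frac{(-1)^jE_+^{2j+1}}{(2j+1)^3},\qquad\Phi_*''=-A_+.
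\end{equation}
Let $\mathcal R=\{|s|\le L-\eta/4,\ |t|\le1-\eta/4\}$ and $r=|E_+|$. Put $g(s)=-\RE R(s\pm i)$, and define $s_1$ by $\sinh(\pi s_1/2)=2m/\sigma^3$.

\begin{lemma}\label{holo}
i) $\Phi$ is even and real on $(-L,L)$, $\Phi''(s)<0$ for $s\ne0$, and $\Phi$ vanishes to order exactly $2k$ at $0$.

ii) $R=O(a)$ in the closed strip, and its derivatives are $O(a)$ for $|s|\ge s_1-3$. Moreover $g\ge-(1+C_0\sigma)a$ everywhere, and $g\ge a/2$ for $|s|\ge s_1$.

iii) In $\mathcal R\cap\{s\ge0\}$ we have $(\varphi-1)N=O(ar^2\ell)$. The function $\Phi-\Phi_*$ and its first two derivatives are $O(a\ell^2)$ there, and they are $O(a)$ for $s\le s_1+3$.
\end{lemma}
\begin{proof}
On the real axis $0\le\varphi<1$ and $1-\varphi\le(1+\sigma)Y$. So the bracket in \eqref{Phi} is negative, and i) follows.

In the strip $\RE Y\ge0$. Hence $|\varphi|\le(1+\sigma^2|Y|^2)^{-1/2}$, $\RE\chi\ge0$ and $|\chi|\le\min\{1,\sigma^2/|Y|\}$. Since $\tanh^{2m}(\pi\zeta/4)=\exp(-2m\operatorname{artanh}\frac Y{2m})$, we have
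\[1-\varphi=(1+\sigma)Y+O(|Y|^2)\quad\text{for }|Y|\le1,\]
with an absolute constant. Thus $|1-\varphi|\gtrsim\min\{1,|Y|\}$ and $R=O(a)$. The same bound holds in a unit neighborhood of the part $|s|\ge s_1-3$ of the strip, where $|Y|<\sigma^2/2$. Cauchy's estimates then bound the derivatives.

On $t=\pm1$ the function $Y$ is imaginary and $\RE\frac\varphi{1-\varphi}\ge-\frac12$, so $g\ge-a+2a\RE(\varphi\chi)$. Considering separately $|Y|\ge\sigma$ and $|Y|\le\sigma$, we get $2\RE(\varphi\chi)\ge-C_0\sigma$. If $|s|\ge s_1$, then $|Y|\le\sigma^3$ and $|\varphi\chi-1|\le2\sigma$. This proves ii).

For $s\ge0$ we have $|Y|\gtrsim a/r$, $|\varphi|\lesssim r/a$, $|\varphi-1|\lesssim a/r$, $A_-=O(a)$ and $N=O(r^3\ell)$. Where $r\le a$, formula \eqref{Phi} gives $\Phi''=O(r)$, so $\Phi$, $\Phi_*$ and their first two derivatives are $O(r)$. The region $r\ge a$ has length $O(\ell)$, and there \eqref{split} gives $(\Phi-\Phi_*)''=O(a+ar^2\ell)$. Integrating, and noting that $r\lesssim a$ for $s\le s_1+3$, we get iii).
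\end{proof}

\section{Proof of Theorem \ref{exist}}
We take $\sigma$ small compared with $\e$. In Steps 1--5 we assume $m_k(D)\le(2-\e)/D^2$ and set $L=D/2-\sigma$.

\step{1: the solution.} For $\Om$ we set $g_+=g_-=g$. For $\Om^*$ we set
\[g_-(s)=a\gamma(|s|-s_1),\qquad g_+=2g-g_-.\]
Here $\gamma$ is smooth and nondecreasing, equals $-2-(2C_0+1)\sigma$ on $(-\infty,0]$ and $1/4$ on $[1,\infty)$, and has a single zero, which is simple. By Lemma \ref{holo}, $g_+\ge\sigma a$ in this case.

Let $\vartheta$ be holomorphic in $|t|<1$ and real on the real axis, with $\vartheta(0)=0$, such that $\IM\vartheta$ is bounded and has boundary values $g-g_\pm$ on $t=\pm1$. (For $\Om$, $\vartheta=0$.) Then
\[\mathcal K=-\RE R-\IM\vartheta\]
is a bounded harmonic function with boundary values $g_\pm$. We have $\IM\vartheta=O(a)$ and $|\vartheta'|\lesssim a/(1-|t|)$. For $|s|\ge s_1-2$ the derivatives of $\vartheta$ are $O(a)$ up to the boundary.

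Put $Z(\zeta)=\int_0^\zeta e^{i\vartheta}$ and $Z^*(\zeta)=\overline{Z(\bar\zeta)}$. On $\mathcal R$ we have $\vartheta=o(1)$ and $|Z'|=1+O(a)$, so $Z$ is injective. We define $u$ on $Z(\mathcal R)$ by $u\circ Z=v$, where
\[v(\zeta)=\Big(\frac12-\frac{|Z|^2}4+\frac12\RE\int_0^\zeta Z^*Z'\Big)+\RE\Phi(\zeta)-\eta.\]
Then $-\Delta u=1$. The bracket has $z$-derivative $(Z^*-\overline Z)/4$, which vanishes for real $\zeta$. Hence
\begin{equation}\label{axis}
v(s,0)=\tfrac12-\eta+\Phi(s),\qquad v_t(s,0)=0.
\end{equation}

We give the estimates for $s\ge0$; the other half is the same. At $Z(s+it)$ we use coordinates $(x',y')$ rotated by the angle $\vartheta(s)$, and put $\psi=\vartheta(\zeta)-\vartheta(s)$. Then $|\psi|\lesssim a\log\frac2{1-|t|}\lesssim a\ell$, and differentiation gives
\[u_{x'}-iu_{y'}=it+\Phi'e^{-i\psi}+O(a),\]
\[\Psi:=u_{x'x'}-iu_{x'y'}=\frac{e^{-2i\psi}-1}2+(\Phi''-i\vartheta'\Phi')e^{-2i\psi}.\]
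Note that $|\vartheta'\Phi'|\lesssim a^2/\eta+ar$, because $\Phi'=O(a)$ for $s\le s_1$ and $\vartheta'=O(a)$ for $s\ge s_1$. By Lemma \ref{holo}, on $\mathcal R$,
\begin{equation}\label{close}
|u+\eta-u_*|+|\nabla u-\nabla u_*|+|D^2u-D^2u_*|\lesssim a\ell^2,
\end{equation}
where $u_*$ and its derivatives are evaluated at $(s,t)$. In the \emph{middle zone} $r\le\ell^{-3}$ we have more precisely
\begin{equation}\label{mid}
-\RE\Psi=\mathcal K+\RE A_++\RE A_-+o(a).
\end{equation}
We call $r\ge\ell^{-3}$ the \emph{end zone}.

\step{2: the domain.} The half-strip is an increasing union of smooth bounded convex domains. So $\sqrt{u_*}$ is concave, $Q_*\le1$, and $P_*$ is a positive superharmonic function. Since $u_*\le\eta/4$ on $\partial\mathcal R\cap\{s\ge0\}$, we have $v<0$ on $\partial\mathcal R$. Our domain is $Z(\{v>0\})$.

In the middle zone $v_{tt}=-1+o(1)$. By \eqref{axis} and Lemma \ref{holo}, the origin is the only critical point there. In the end zone, $\sqrt{u_*(s-1,0)}-\sqrt{u_*(s,t)}\gtrsim r$, so concavity gives
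\begin{equation}\label{grad}
|\nabla u_*|\gtrsim\sqrt\eta\,\ell^{-3}\quad\text{where }v\ge0.
\end{equation}
By \eqref{close} there is no critical point in this set. Hence the domain is connected and smooth, and $u$ is its torsion function.

\step{3: the curvature in the end zone is positive.} Let $d_1=1-|t|$ and $d_2=\min\{1,L-s\}$. Comparison with a Green function of the half-strip gives $P_*\gtrsim rd_1d_2$.

We also have $u_*\lesssim d_1d_2\ell$ in $\mathcal R$. This is clear if $d_2=1$. Otherwise it follows by integrating $\partial_{st}u_*$, which has only a logarithmic singularity, over the rectangle spanned by $(s,t)$ and the nearest corner.

So, at boundary points of our domain in the end zone, \eqref{conc} gives
\[-(u_*)_{ee}\ge P_*\gtrsim\eta\ell^{-4}=a^{0.6}\ell^{-4},\]
where $e$ is tangent to the level line of $u_*$. By \eqref{close} and \eqref{grad}, the level lines of $u$ and $u_*$ make an angle $O(a\ell^5/\sqrt\eta)$, while $|D^2u_*|\lesssim\ell$. Replacing $u_*$ by $u$ thus causes an error $O(a^{0.7}\ell^6)$, and $\kappa>0$.

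\step{4: the curvature in the middle zone.} By \eqref{close}, the boundary here consists of two graphs on which $1-|t|=(1+o(1))\eta$. On them
\[|u_{y'}|=1+o(1),\qquad u_{x'}=O(r\eta+a\ell^2),\qquad\Psi=O(r+a\ell^2),\]
and $\RE A_+=(2+o(1))r\eta$, $\RE A_-=o(a)$. The formula for the curvature of a level line and \eqref{mid} give
\[\kappa=\mathcal K+(2+o(1))r\eta+o(a).\]

For $\Om$ we get $\kappa\ge-(1+C_0\sigma+o(1))a$. For $\Om^*$ we have $\mathcal K\ge\sigma a-o(a)$ on the upper graph, so $\kappa>0$ there. On the lower graph $\mathcal K=g_-+o(a)$. So $\kappa>0$ for $s\ge s_1+1$, and $\kappa/a=\gamma(s-s_1)+o(1)$ for $0\le s\le s_1+2$.

For $|s-s_1|\le1$, after a rigid motion, $u$ differs from $\frac12(1-y^2)-\eta$ by $O(a)$ in $C^4$. Hence $\kappa/a$ is bounded in $C^2$ there, and it converges to $\gamma$ in $C^1$. Thus $\kappa$ has exactly one zero with $s>0$, and this zero is simple. The same holds for $s<0$. Also $\kappa\ge-(2+(2C_0+1)\sigma+o(1))a$.

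\step{5: the critical points.} Write $\Phi=-c\zeta^{2k}+\dots$ with $c>0$, and let $T_{2k}$ be the Chebyshev polynomial. We replace $\Phi$ by
\[\Phi_\lambda=\Phi+c\zeta^{2k}-2^{1-2k}c\lambda^{2k}T_{2k}(\zeta/\lambda),\]
and let $\lambda\to0$ with $D$ and $k$ fixed. The coefficients of the added polynomial tend to $0$, so the curvature properties persist.

Now $\lambda^{-2k}\Phi_\lambda(\lambda s)\to-2^{1-2k}cT_{2k}(s)$ in $C^2_{loc}$, and $\Phi_\lambda'\ne0$ for $|s|\ge C\lambda$. Hence $\Phi_\lambda$ has exactly $k$ positive maxima and $k-1$ negative minima, all nondegenerate. By \eqref{axis} and $v_{tt}<0$ we obtain the count in $(P2)$. The vertical segments through the saddles separate $k$ components of $\{v>\frac12-\eta\}$, which gives $(P1)$.

The inradius is $1+O(\eta)$ and the diameter is at most $2L+o(1)$. Since $\eta L\to0$, rescaling to inradius $1$ gives a domain of $\mathcal O(D)$. As $a=(1+\sigma)e^{\pi\sigma/2}m_k(D)$, property $(P3)$ holds, and so does $\bd D^2\le2-\e/2$. Then $(P0)$ follows from Lemma \ref{geo}. Finally $Z$ tends to the identity on compact sets, which completes $(P2)$.

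\step{6: the case $m_k(D)>(2-\e)/D^2$.} Here we use a horn with a thin tip. Let $X=D-4$. Take a smooth convex function $w_1$ which vanishes on $[-1,2]$, with $w_1''\le(4+\sigma)/D^2$ and $w_1(X)=2+\sigma/4$. Take a smooth $b\ge0$ supported in $(0,1)$, made of $k$ disjoint bumps of equal height, with $\|b\|_{C^2}\le1/(4D^2)$. For small $\lambda>0$ put $w=\lambda(1+b)+w_1$. Consider the region $f_-<y<f_+$ over $[-1,X]$, where
\[f_\pm=\pm\frac w2\quad\text{for }\Om,\qquad f_+=-\frac{\lambda x^2}{2D^2},\ \ f_-=f_+-w\quad\text{for }\Om^*.\]
In the second case $f_\pm''<0$, so $\kappa>0$ on the upper graph and $\kappa<0$ on the lower one. We close the region with two caps of positive curvature and of horizontal extent less than $1$.

Since $w+w'(X-x)\ge\lambda(1-\frac1{4D})$, the point $(X,0)$ for $\Om$, or $(X,-\lambda/2)$ for $\Om^*$, lies strictly on the inner side of every tangent to the graphs. By convexity the same holds for the caps. We smooth the four junctions on intervals so short that this persists. For $\Om^*$ we let $\kappa$ cross zero once at each lower junction and stay positive at the upper ones.

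The inradius lies in $[1,1+\sigma]$ and the diameter is at most $D$. Moreover $\kappa\ge-(2+\sigma)/D^2$ for $\Om$ and $\kappa\ge-(4+2\sigma)/D^2$ for $\Om^*$. After rescaling, $(P0)$ and $(P3)$ hold. Finally, comparison with the torsion functions of thin strips shows that $\lambda^{-2}\max_yu(x,y)\to(1+b(x))^2/8$ uniformly on $[0,1]$ as $\lambda\to0$. This gives $(P1)$.\qed

\section{Proof of Theorem \ref{bound}}
Suppose that one of the two bounds fails along a sequence with $D\to\infty$. Then $u$ has at least two critical points, so $\delta>0$. By Lemma \ref{pf} the critical points stay away from $\partial\Om$. Constants may now depend on $\e$ and on the sequence.

The diameter cannot remain bounded. Otherwise the limit $K$ in Lemma \ref{limit} is bounded, and $P_K\ge0$ is superharmonic. If $P_K\equiv0$, then $u_K$ is quadratic with negative definite Hessian, which is incompatible with $P_K=0$ at its maximum. So $P_K>0$, all critical points of $u$ are nondegenerate maxima, and by the Poincar\'e--Hopf theorem there is only one.

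We may therefore assume that $D$ is the diameter, attained at $(\pm L,0)$ with $L=D/2$.

We use two standard facts. The first follows from Beurling's projection theorem \cite{gm}: in a simply connected domain of inradius $1$, the harmonic measure at $z$ of the circle $\partial B(z,T)$, in $\Om\cap B(z,T)$, is at most $Ce^{-cT}$. The second is Carleson's estimate \cite{cfms}: a nonnegative harmonic function in a Lipschitz domain is bounded, near a boundary portion, by a constant times the sum of its supremum on that portion and its value at a fixed interior point.

For $|x|<L$ let $z_+$ and $z_-$ be the highest and lowest points of $\overline\Om$ with abscissa $x$. Let $\nu_\pm$ be their normals and $p$ their midpoint, and let $e\perp\nu_+$ be a unit vector. Put
\[\beta=|\nu_++\nu_-|,\qquad h=\tfrac12(z_+-z_-)\cdot\nu_+,\qquad l_\pm(z)=(z_\pm-z)\cdot\nu_\pm.\]
When $\beta<1$ we define
\[q=-\frac{l_+l_-}{2\,\nu_+\cdot\nu_-},\qquad W=q-u,\qquad\theta(x)=\delta+\beta+|W(p)|.\]
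Since $-\Delta q=1$, the function $W$ is harmonic.

If two boundary points at bounded distance have normals $\nu_\pm$ with $\beta$ small, then by \eqref{parab} $\Om$ lies within distance $C(1+\beta D)$ of a line orthogonal to $\nu_+$. This gives
\begin{equation}\label{tilt}
|\nu_+\cdot(1,0)|\lesssim D^{-1}+\beta.
\end{equation}
Also by \eqref{parab}, a vertical line which leaves $\Om$ at a point with nearly vertical normal does not return to $\Om$.

We call a sequence of abscissae $x$ \emph{flat} if every limit of $\Om-p(x)$ is a horizontal strip. An interval is flat if every choice of points in it is flat. Near a flat point, $\partial\Om$ consists of two graphs with slope $o(1)$, and $\theta\to0$, $L-|x|\to\infty$. Conversely, $x$ is flat if $\theta\to0$ and $h$ stays between two positive constants. Indeed the limit domain then lies in a strip, and the two torsion functions agree at the origin.

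Near a flat point $u_{yy}=-1+o(1)$ away from the boundary, so $\{u_y=0\}$ is there a graph close to the midline. We call it the \emph{ridge}, and denote by $U(x)$ the value of $u$ on it. Then $U'=u_x$ and $U''=\det D^2u/u_{yy}$.

\begin{lemma}\label{flat}
Let $x$ be flat, $\theta=\theta(x)$, and fix $T$. In $\Om\cap B(p,T)$, with $d$ the distance to $\partial\Om$,
\begin{equation}\label{West}
|W|+|u_e|\lesssim\theta,\qquad|\nabla W|\lesssim\theta\log\frac2d,\qquad|D^2W|\lesssim\frac\theta d.
\end{equation}
For $|x'-x|\le T$ we have $\theta(x')+|h(x')-h(x)|\lesssim\theta$. Moreover $U=h^2/2+O(\theta)$ and
\begin{equation}\label{equiv}
\theta\lesssim\delta+|U'|+|U''|\lesssim\theta.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{parab}, $W=q\ge-C\delta(1+|z-p|^3)$ on $\partial\Om$. By the decay of harmonic measure, the same bound holds in $\Om$.

On the upper graph $W$ is comparable to $l_+$. As a function of the abscissa, $l_+$ vanishes at $x$ together with its derivative, and $l_+''\ge-C\delta$. So if $l_+=\alpha$ at some point, then $l_+\ge\alpha-C\delta$ on a unit arc farther out. This arc has harmonic measure $\gtrsim1$ at $p$, whence $\alpha\lesssim\theta$. Semiconvexity then gives $|l_+'|\lesssim\theta$. The lower graph is treated in the same way. Thus, in any fixed ball, the two graphs are $O(\theta)$-close in $C^1$ to their tangents at $z_\pm$.

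Carleson's estimate, applied to $W+C\delta$, gives $|W|\lesssim\theta$. On the graphs $W_e=q_e-u_e=O(\theta)$. For a smooth cutoff $\rho$ and large $C$, the function $\rho^2W_e^2+CW^2$ is subharmonic. Hence $|W_e|\lesssim\theta$ inside as well, and $|u_e|\lesssim\theta$. Interior estimates for $W_e$ bound $D^2W$, and integration bounds $\nabla W$. All the claims except the first inequality in \eqref{equiv} follow.

Suppose that $\delta+|U'|+|U''|=o(\theta)$ along a subsequence. Then $W(p+\cdot)/\theta$ converges to a harmonic function $W_\infty\ge0$ in a strip $\{|y|<h_\infty\}$. Its boundary values are uniformly Lipschitz, so $W_\infty$ is continuous up to the boundary and vanishes at $(0,\pm h_\infty)$.

Since $q_{ee}=0$, inequality \eqref{conc} gives $\partial_{xx}W_\infty\ge0$. This harmonic function vanishes at the origin because $U''=o(\theta)$, so it vanishes identically. Then $W_\infty(0,\cdot)$ is affine, hence zero, and $W_\infty\equiv0$. In particular $W(p)=o(\theta)$. On the ridge we now have
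\[o(\theta)=|u_e|=|q_e|+o(\theta)=\frac{h\beta}2+o(\theta).\]
So $\beta=o(\theta)$ too, which contradicts the definition of $\theta$.
\end{proof}

The next lemma contains the counting argument. From now on $\eta=\delta^{0.6}$, so $\eta=o(1/D)$.

\begin{lemma}\label{count}
Let $I$ be a flat interval on which $\theta\le\delta^{0.95}$ and $h\ge h_0-\eta$, where $h_0\ge c>0$. If $a_j\in I$ are distinct zeros of $U''$, then for $x\in I$
\[|U''(x)|\sum_je^{-\pi|x-a_j|/(2h_0)}\le(1+o(1))\frac{\bd}{h_0^2}.\]
\end{lemma}
\begin{proof}
Enlarge $I$ by a fixed length $T$ on both sides. Let $\mathcal D$ be the part of $\Om$ over this interval at vertical distance more than $\eta$ from the two graphs. By Lemma \ref{flat}, $\theta\lesssim\delta^{0.95}$ there.

\step{1: a one-sided bound for the determinant.} Near a point $z\in\mathcal D$, take coordinates $(x',y')$ along $(e,\nu_+)$. The function $\Psi=u_{x'x'}-iu_{x'y'}$ is holomorphic, and $-\det D^2u=\RE\Psi+|\Psi|^2$. Where $d\ge\eta/4$, \eqref{West} gives $u\gtrsim\eta$ and $Q=h^2+o(1)$. Since $\theta^2/\eta=o(\delta)$, \eqref{conc} yields
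\[\RE\Psi\le\frac{P_-}Q+o(\delta)<C_1\delta.\]
The point $z$ lies in a disc of fixed radius contained in $\{d\ge\eta/4\}$, at distance at least $\eta/4$ from its boundary. At the center of this disc $\Psi=O(\theta)$. The Schwarz--Pick lemma for $C_1\delta-\Psi$, which has positive real part, gives
\[|\Psi(z)|^2\lesssim\theta^2+\frac\theta\eta\big(C_1\delta-\RE\Psi(z)\big).\]
As $\theta/\eta\to0$, we obtain $-\det D^2u\le(\RE\Psi)_++o(\delta)$. By Lemma \ref{pf},
\begin{equation}\label{det}
-\det D^2u(z)\le\frac\delta{h_0^2}\big(\omega_z(\{\kappa<0\})+o(1)\big)\quad\text{in }\mathcal D.
\end{equation}

\step{2: we straighten the ridge.} The function $\xi=x+u_x-iu_y$ is holomorphic. By \eqref{West}, $\xi'=1+o(1)$ and $\RE\xi=x+o(1)$ in $\mathcal D$, so $\xi$ is injective there. By \eqref{West} and \eqref{tilt}, $\IM\xi=\pm h+o(1/D)$ on the upper and lower sides of $\mathcal D$. So the inverse $Z$ of $\xi$ is defined on a rectangle of half-height $h_0-o(1/D)$, which extends beyond $I$ by $T-1$ on both sides. It maps the real axis to the ridge.

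On this rectangle put
\[F(\xi)=1-\tfrac12\Big(Z'(\xi)+\overline{Z'(\bar\xi)}\Big).\]
A direct computation gives $1-\RE Z'=-\det D^2u/|\xi'|^2$. So on the real axis $F$ is real and equals $(1+o(1))U''$. Moreover, \eqref{det} gives
\[\RE F<\delta_*:=(1+o(1))\frac{\bd}{h_0^2}.\]
This is immediate if $\bd=\delta$. If $\{\kappa<0\}$ is an arc, it meets only one of the two graphs near $Z(\xi)$. Comparison with an affine function then bounds its harmonic measures at $Z(\xi)$ and $Z(\bar\xi)$ by $\frac12\pm\frac{\IM\xi}{2h}+o(1)$. Their average is $\frac12+o(1)$, as required.

\step{3: conclusion.} The function $F/(2\delta_*-F)$ has modulus less than $1$ and vanishes at the points corresponding to the $a_j$. Hence its modulus is at most $e^{-\Sigma}$, where $\Sigma$ is the sum of the Green functions of the rectangle with these poles (normalized with singularity $-\log|\cdot|$). This gives
\[|F|\le\frac{2\delta_*}{e^\Sigma-1}\le\frac{2\delta_*}\Sigma.\]
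On the real axis all terms of the Fourier expansion of a Green function in the vertical variable are nonnegative. Keeping only the first, and using $|x-a_j|\le D$, we get
\[\Sigma\ge\big(2-Ce^{-cT}-o(1)\big)\sum_je^{-\pi|x-a_j|/(2h_0)}.\]
Since $T$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
\step{1: reduction to the ridge.} By Lemma \ref{limit} and \eqref{tilt}, every critical point has a flat abscissa and lies on the ridge. The interval between two such abscissae is flat too. Indeed, by the near monotonicity of $\nu$, the boundary over it consists of two graphs with slope $o(1)$. Their vertical distance is smallest either at an endpoint or at a point where $\beta=0$. In the latter case it is at least $\e/2$, by \eqref{width}.

Between two local maxima of $U$ there is a further zero of $U'$. So, whichever bound fails, $U'$ has zeros $x_1<\dots<x_n$ in a flat interval, with
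\begin{equation}\label{contra}
n-1>\Big(\frac\pi4+\e\Big)\bd e^{\pi D/4}.
\end{equation}
By Rolle's theorem, $U''$ has zeros $a_j\in(x_j,x_{j+1})$ for $1\le j\le n-1$.

On the ridge $P=-u_{yy}(U'^2-2UU'')$, so Lemma \ref{pf} gives $(\sqrt U)''\le C\delta$. We will use two consequences on flat intervals.
\begin{itemize}
\item[(a)] If $|U'|\le b$ at the endpoints of an interval of length $\lambda$, then $|U'|\lesssim b+\delta\lambda$ on it.
\item[(b)] If $|U'|\le b$ on an interval which has length at least $1$ or contains some $a_j$, then $\theta\lesssim b+\delta$ on it.
\end{itemize}
For (b), note that every point is within distance $1$ of a point where $|U''|\le2b$, and apply Lemma \ref{flat}.

\step{2: the width is almost constant.} Put $\Lambda=D$ if $\delta\le D^{-100}$, and $\Lambda=\log^2D$ otherwise. In both cases $\Lambda\le\delta^{-0.01}$. We claim that there is a flat interval $[\alpha_-,\alpha_+]\supset[x_1,x_n]$ such that
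\begin{equation}\label{core}
\theta\lesssim\delta\Lambda\ \text{ and }\ h\ge1-C\delta\Lambda^2\ \text{ on it},\qquad L-\alpha_+\le\Lambda,\quad L+\alpha_-\le\Lambda.
\end{equation}
If $\delta\le D^{-100}$, the interval $[x_1,x_n]$ works, by (a), (b) and \eqref{width}.

Let $\delta>D^{-100}$. By \eqref{contra}, some unit interval contains at least $N=D^{-103}e^{\pi D/4}$ of the $a_j$. Let $a$ be one of them, neither the first nor the last. By (a) and \eqref{equiv}, $\theta(a)\lesssim\delta$. In particular $|y|\lesssim1$ in $\Om$.

Put $h_0=h(a)$ and $R=\frac{2h_0}\pi\log N$. Let $I$ be the largest interval with $a\in I\subset[a-R,a+R]$ on which $\theta\le\delta^{0.95}$ and $|h-h_0|\le\eta$. It contains $[a-1,a+1]$, so Lemma \ref{count} gives
\[|U''(x)|\lesssim\delta\,e^{-\pi(R-|x-a|)/(2h_0)}\quad\text{on }I.\]
Since $U'$ vanishes within distance $1$ of $a$, integration gives $|U'|+|U-U(a)|\lesssim\delta$ on $I$. By Lemma \ref{flat}, $\theta+|h-h_0|\lesssim\delta$ on $I$. These bounds are stronger than those defining $I$, so $I=[a-R,a+R]$.

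Let $\mu=D-2R\ge0$. By the choice of $R$,
\[\mu\le(1-h_0)D+C\log D.\]
Apply \eqref{width} at the point of $I$ closest to the abscissa of $z_c$. There $\beta\lesssim\delta$ and $\lambda\le\min\{D,\mu+C\}$. Using $\bd D^2\le2-\e$, we get
\[(1-h_0)D\le\Big(1-\frac\e4\Big)\mu+C.\]
Hence $\mu\lesssim\log D$. A second use of \eqref{width} gives $h_0\ge1-C\delta\log^2D$. By (a) and (b), the interval $I\cup[x_1,x_n]$ satisfies \eqref{core}.

\step{3: a lower bound for $U$ near the end.} Let $X_+$ be the first point to the right of $\alpha_+$ where $\theta=\delta^{0.95}$. Define $X_-$ in the same way on the left. As long as $\theta\le\delta^{0.95}$ we have $|U'|\lesssim\delta^{0.95}$, and the distance covered is at most $\Lambda$. So $h\ge1-C\delta^{0.94}$ and these points are flat. Since flat points are far from $\pm L$, the points $X_\pm$ exist. Thus Lemma \ref{count} applies on $[X_-,X_+]$ with $h_0=1$.

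Put $S_\pm=\sum_je^{\pm\pi a_j/2}$ and $\mathcal E=\bd e^{\pi X_+/2}/S_+$. On $[\alpha_+,X_+]$ we obtain
\[|U''(x)|\le(1+o(1))\,\mathcal E\,e^{\pi(x-X_+)/2}.\]
Hence $|U'(X_+)|\lesssim\delta\Lambda+\mathcal E$, and \eqref{equiv} at $X_+$ shows that $\mathcal E\gtrsim\delta^{0.95}$. Therefore $\delta\Lambda^2=o(\mathcal E)$, and integrating twice gives
\begin{equation}\label{low}
U(X_+)\ge U(\alpha_+)-\Big(\frac4{\pi^2}+o(1)\Big)\mathcal E.
\end{equation}

\step{4: an upper bound for $U$ near the end.} Take coordinates $(x',y')$ along $(e,\nu_+)$, centered at $p=p(\alpha_+)$, with $e$ pointing to the right. By \eqref{parab}, \eqref{tilt} and \eqref{core}, the set $\Om\cap B(p,3\Lambda)$ lies in a half-strip
\[\{|y'|<H,\ x'<L-\alpha_++o(1)\},\qquad H=h(\alpha_+)+C\delta\Lambda^2\ge1-o(1/D).\]
The ridge point over $X_+$ has $x'=X_+-\alpha_++o(1)$.

We compare $u$ with the torsion function of this half-strip. If $\Lambda=D$, the ball contains $\Om$. Otherwise the circle $\partial B(p,3\Lambda)$ contributes at most $Ce^{-c\Lambda}=o(\delta)$ at the ridge point. Since $L-X_+\to\infty$ and $H^2/2=U(\alpha_+)+O(\delta\Lambda^2)$, formula \eqref{half} gives
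\begin{equation}\label{up}
U(X_+)\le U(\alpha_+)+C\delta\Lambda^2-\Big(\frac{16}{\pi^3}-o(1)\Big)e^{-\pi(L-X_+)/2}.
\end{equation}

\step{5: conclusion.} From \eqref{low} and \eqref{up} we get $S_+\le(\frac\pi4+o(1))\bd e^{\pi L/2}$. The same bound holds for $S_-$. By the Cauchy--Schwarz inequality,
\[n-1\le\sqrt{S_+S_-}\le\Big(\frac\pi4+o(1)\Big)\bd e^{\pi D/4},\]
which contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from Theorem \ref{exist}, because each component of a superlevel set contains a local maximum. Conversely, suppose that $u$ has $k$ local maxima. By Theorem \ref{bound}, either $\bd>(2-\e)/D^2$ or $\bd\ge(\frac\pi8+\e)^{-1}(k-1)e^{-\pi D/4}$. We always have $\delta(\Om)\ge\bd$. If in addition $\kappa$ vanishes at exactly two points, then $\{\kappa<0\}$ is an arc and $\delta(\Om)=2\bd$.
\end{proof}

\section{More general nonlinearities}
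\begin{proof}[Proof of Theorem \ref{gen}]
We argue as in \cite[Section 4]{gg}. The uniform bound and elliptic estimates give $u_\lambda\to0$, and then $u_\lambda/(\lambda f(0))\to u$ in $C^2(\overline\Om)$. Since $\nabla u\ne0$ on $\partial\Om$, nondegenerate critical points persist and no new ones appear. The components in $(P1)$ are separated by cross-sections on which $u$ is strictly below the level, so they persist as well. Stability follows from $\lambda f'(u_\lambda)\to0$ uniformly.
\end{proof}

\end{document}
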